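# A short proof of the Heckenberger–Kolb theorem on the quantum de Rham complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Kolb proved that the de Rham complex of a quantized irreducible flag manifold has classical dimension, splits as a double complex, and has a volume form. We give a short proof for all types and all $q$ that are not roots of unity. The quadratic relations of the complex are the Hessians of functions at a critical point, and a lemma of linear algebra about triangular braidings then gives a basis in every degree. We also rederive the presentation by generators and relations.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ and Cartan matrix $(a_{ij})$. Scale the invariant form to be integral on weights. Fix a simple root $\alpha=\alpha_s$ with coefficient $1$ in the highest root. Let $\omega$ be its fundamental weight, so that $2(\omega,\alpha)=(\alpha,\alpha)$. Then $\mathfrak g=\mathfrak u_-\oplus\mathfrak l\oplus\mathfrak u_+$, where $\mathfrak u_\pm$ are abelian and are simple modules over the Levi factor $\mathfrak l$. Put $M=\dim\mathfrak u_\pm$.

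Let $q\in\mathbb C^\times$ not be a root of unity, and let $U=U_q(\mathfrak g)$, with
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
Let $L=U_q(\mathfrak l)$ be generated by all $K_i^{\pm1}$ and the $E_j,F_j$ with $j\ne s$. Put $L^+=L\cap\ker\varepsilon$.

Let $A=\mathbb C_q[G]\subset U^*$ be the Hopf algebra of matrix coefficients of finite-dimensional weight (type 1) modules. The algebra $U$ acts on it by $(u\triangleright g)(u')=g(u'u)$. The quantized flag manifold and the ideal of its origin are
$$B=\{g\in A: L^+\triangleright g=0\},\qquad \mathfrak m=\{g\in B:g(1)=0\}.$$
We have $\Delta B\subset A\otimes B$. The *fibre* of a left $B$-module $\mathcal E$ is $\mathcal E/\mathfrak m\mathcal E$, and $[\,\cdot\,]$ denotes the class in the fibre.

A covariant first order calculus is a $B$-bimodule $\Gamma$ with a compatible left $A$-coaction and a colinear derivation $d:B\to\Gamma$ such that $\Gamma=B\,dB$. It is determined by its *tangent space*, the space of functionals on $B$ that factor through $g\mapsto[dg]$ [He, HK03]. The Heckenberger–Kolb calculi $\Gamma_\partial,\Gamma_{\bar\partial},\Gamma_d$ have tangent spaces $LF_s|_B$, $LE_s|_B$ and their sum. We construct them in Lemma 3. (In [HK06] the first space is written as a span of root vectors. That span is $L$-stable, contains $F_s|_B$, and lies in $LF_sL|_B=LF_s|_B$, so it is the same space. Likewise for the second.)

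The *universal differential calculus* of $\Gamma$ is the quotient $\Omega$ of the tensor algebra of $\Gamma$ over $B$ by the ideal generated by the covariant sub-bimodule
$$N=\Big\{\sum dg_i\otimes dh_i:\ \sum g_i\,dh_i=0\Big\}.$$

**Theorem** (Heckenberger–Kolb [HK06, §3.3]). *Let $\Gamma$ be $\Gamma_\partial$, $\Gamma_{\bar\partial}$ or $\Gamma_d$, and accordingly let $n$ be $M$, $M$ or $2M$. Put $\Lambda=\Omega/\mathfrak m\Omega$ and $V=\Lambda^1$.*

**(a)** *$\Lambda$ is a quadratic algebra and $\dim\Lambda^k=\binom nk$. For any ordered weight basis of $V$, the strictly increasing monomials form a basis of $\Lambda$. Multiplication gives a bijection $\Lambda_\partial\otimes\Lambda_{\bar\partial}\to\Lambda_d$.*

**(b)** *$\Lambda_\partial$ and $\Lambda_{\bar\partial}$ are quantum exterior algebras: the relations form the unique $L$-submodule of $V\otimes V$ with the character of $\operatorname{Sym}^2V$.*

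**(c)** *$\Gamma_d=\Gamma_\partial\oplus\Gamma_{\bar\partial}$. The maps $\partial,\bar\partial$ extend uniquely to anticommuting differentials of the graded algebra $\Omega_d$ with $d=\partial+\bar\partial$.*

**(d)** *$\Omega_d^{2M}$ is a free left $B$-module on one coinvariant form, unique up to a scalar. Neither $\Omega_\partial^M$ nor $\Omega_{\bar\partial}^M$ contains a nonzero coinvariant form.*

**(e)** *The three algebras $\Omega$ have the $R$-matrix presentations stated in Proposition 5.*

### Earlier proofs

The original proof [HK06] builds the calculi from $R$-matrix relations on homogeneous coordinate rings. It uses the classification and PBW-type results of [HK04], auxiliary calculi on $A$, and the diamond lemma. Separate computations give $d=\partial+\bar\partial$ and the mixed relations. A second construction uses the quantum BGG resolution [HK07].

The shortest route I know to the dimension of one half of the complex takes the PBW basis of the quantized nilradical and applies quadratic duality. Krähmer and Tucker-Simmons [KT], building on Zwicknagl [Zw], treat the exterior algebra this way. Tanisaki [Ta] recently used this route, with a differential graded algebra over $A$, to describe $\Omega_{\bar\partial}$ anew. Benner [Be] gave another proof for $\Omega_{\bar\partial}$ on projective spaces.

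Carotenuto, Del Donno, Ó Buachalla and Razzaq [CDOR] obtain a Yang–Baxter operator $\sigma$ from bimodule connections. They show that $N=\operatorname{im}(1+\sigma)$ and recover the bigrading.

### What is new

Our contribution is the proof. It treats the three calculi at once, in three steps.

1. The relation space $J\subset V\otimes V$ of $\Lambda$ consists of Hessians, which gives $\dim J\le\binom{n+1}2$.
2. Hessians of products give $J\supset\operatorname{im}(1+\sigma)$ for a triangular braiding $\sigma$.
3. These two facts force classical dimension in every degree (Lemma 1).

To my knowledge Lemma 1 is new. It replaces the step in which a PBW basis is imported from the quantum group and dualized. Beyond first order, the only dimension count it needs is an upper bound in degree two.

Parts (a)–(d) are proved in §§2–4. The argument uses no Lusztig root vectors, quantum PBW theorem, diamond lemma, Koszul duality, classification of irreducible calculi, auxiliary calculus, connection or $R$-matrix. The $R$-matrix appears only in §5, because statement (e) involves it. No result of [HK06] is used.

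Several ingredients have antecedents. The duality between relations and products of tangent vectors appears in [HK06, §2.3.5]. The equality $J=\operatorname{im}(1+\sigma)$, which we obtain along the way, is the fibre version of the result of [CDOR], and a related identity appears in [Ta]. The Yetter–Drinfeld structure in §3 follows Radford [Ra]. Triangular braidings were studied by Ufer [Uf]. Braided symmetrizers go back to Woronowicz [Wo], and cutting words at descents is a classical device (compare [So]).

### Standard facts used

**(F1) Highest weight theory**, for $U$ and for $L$ [Ja, Ch. 5], [APW]. Finite-dimensional weight modules are semisimple. Let $\lambda$ be dominant, with $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. The module generated by a highest weight vector of weight $\lambda$ killed by all $F_i^{\lambda_i+1}$ is simple and has the classical character. For $U$ this module is $W(\lambda)=U_-/\sum_iU_-F_i^{\lambda_i+1}$, where $U_-$ is generated by the $F_i$. The same holds for lowest weights. A tensor product of two simple modules is generated by the product of a highest weight vector of one and a lowest weight vector of the other.

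**(F2) Takeuchi's equivalence** [Tk, Thm. 1], [MS, Thm. 2.2]. Call a left $B$-module with a compatible left $A$-coaction *covariant*. Taking fibres is an equivalence from covariant modules to direct sums of finite-dimensional right weight $L$-modules. For a finite-dimensional left weight $L$-module $T$, the covariant module $\operatorname{Hom}_L(T,A)$ has fibre $T^*$, via $\eta\mapsto\varepsilon\circ\eta$.

## 2. A lemma on braidings

**Lemma 1.** *Let $V$ have basis $\xi_1,\dots,\xi_n$. Let $\sigma\in\operatorname{End}(V\otimes V)$ satisfy the braid relation and*
$$\sigma(\xi_a\otimes\xi_b)\in q_{ab}\,\xi_b\otimes\xi_a+\sum_{b'>b}\xi_{b'}\otimes V,\tag{1}$$
*where $q_{ab}\ne0$ and no $q_{aa}$ is a root of unity. Let $J\subset V\otimes V$ be a subspace with*
$$J\supset\operatorname{im}(1+\sigma),\qquad \dim J\le\tbinom{n+1}2 .$$
*Then $J=\operatorname{im}(1+\sigma)$. For any total order on the basis, the strictly increasing monomials form a basis of $V^{\otimes}/(J)$.*

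*Proof.* For a word $w=w_1\dots w_k$ put $\xi_w=\xi_{w_1}\otimes\dots\otimes\xi_{w_k}$. Its *content* is $(m_n,\dots,m_1)$, where $m_a$ is the multiplicity of the letter $a$. Order words of equal length lexicographically by content, and break ties lexicographically by the words themselves. This order is compatible with concatenation.

Let $\sigma_i$ be $\sigma$ acting in positions $i,i+1$. For $\pi\in\mathfrak S_k$, let $\sigma_\pi$ be the product of the $\sigma_i$ along a reduced expression of $\pi$. It is well defined by the braid relation. Put $\Sigma=\sum_\pi\sigma_\pi$. Pairing $\pi$ with $s_i\pi$ shows that $\operatorname{im}\Sigma\subset\operatorname{im}(1+\sigma_i)$ for every $i$.

We claim that, for weakly increasing $w$,
$$\Sigma\xi_w\in\mathbb C^\times\xi_w+\operatorname{span}\{\xi_{w'}:w'>w\}.\tag{2}$$
Draw $\sigma_\pi$ as a braid in which strand $j$ starts at position $j$ with label $w_j$. Two strands $i<j$ cross at most once, so at their crossing strand $j$ enters on the right. By (1), the crossing either keeps both labels, or strictly raises the label of strand $j$ and changes that of strand $i$ arbitrarily.

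Consider a term in which the second alternative occurs, and let $j$ be the largest strand raised in this way. The strands after $j$ keep their labels, and strand $j$ ends with a label greater than all of $w_1,\dots,w_j$. So the content strictly increases.

All other terms are rearrangements of $w$. The smallest of them is $w$ itself, with coefficient
$$\prod_a\sum_{\pi\in\mathfrak S_{m_a}}q_{aa}^{\ell(\pi)}=\prod_a\prod_{r=1}^{m_a}(1+q_{aa}+\dots+q_{aa}^{r-1})\neq0 .$$
This proves (2).

Now cut an arbitrary word $w$ of length $k$ into its maximal weakly increasing runs $u_1,\dots,u_r$, and put
$$\zeta_w=\Sigma\xi_{u_1}\otimes\dots\otimes\Sigma\xi_{u_r}.$$
By (2), $\zeta_w$ is a nonzero multiple of $\xi_w$ plus larger words. So the $\zeta_w$ form a basis of $V^{\otimes k}$.

Let $J_i=V^{\otimes(i-1)}\otimes J\otimes V^{\otimes(k-i-1)}$. If $w_i\le w_{i+1}$, then $\zeta_w\in\operatorname{im}(1+\sigma_i)\subset J_i$. There are $\binom{n+1}2n^{k-2}\ge\dim J_i$ such words, so these $\zeta_w$ form a basis of $J_i$. For $k=2$ this gives $J=\operatorname{im}(1+\sigma)$.

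It follows that $\sum_iJ_i$ is spanned by the $\zeta_w$ with $w$ not strictly decreasing. For strictly decreasing $w$ we have $\zeta_w=\xi_w$. These $\binom nk$ monomials therefore form a basis of $V^{\otimes k}/\sum_iJ_i$.

Finally, let $a\le b$. By (1), in the quotient algebra $\xi_a\xi_b+q_{ab}\xi_b\xi_a$ is a combination of monomials of larger content. Modulo such monomials, squares vanish and generators commute up to nonzero scalars. By downward induction on content, the strictly increasing monomials for any order span. By counting, they form a basis. ∎

## 3. Tangent vectors

Put $X_i^-=F_i$ and $X_i^+=K_i^{-1}E_i$, so that $\Delta X_i^\pm=X_i^\pm\otimes1+K_i^{-1}\otimes X_i^\pm$. Let $U_\pm$ be the algebra generated by the $X_i^\pm$, and abbreviate $X^\pm=X_s^\pm$. Write $l\cdot u=l_{(1)}uS(l_{(2)})$ for the adjoint action. For $j\neq s$, the defining relations of $U$ say that
$$X_j^\mp\cdot X^\pm=0,\qquad (X_j^\pm)^{1-a_{js}}\cdot X^\pm=0 .$$
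By (F1), $T_\pm:=L\cdot X^\pm\subset U_\pm$ is a simple $L$-module with the character of $\mathfrak u_\pm$.

**From now on $T$ is $T_-$, $T_+$ or $T_-\oplus T_+$, and $V=T^*$.** Thus $\dim V=n$.

The identity $\Delta(l\cdot x)=l_{(1)}x_{(1)}S(l_{(3)})\otimes l_{(2)}\cdot x_{(2)}$, applied to $X^\pm$, shows that every $x\in T_\pm$ satisfies
$$\Delta x=x\otimes1+x_{(-1)}\otimes x_{(0)}\quad\text{with}\quad x_{(-1)}\otimes x_{(0)}\in L\otimes T_\pm.\tag{3}$$
By coassociativity, $x\mapsto x_{(-1)}\otimes x_{(0)}$ is a coaction. The same identity is the Yetter–Drinfeld condition for it. Hence
$$c(x\otimes y)=x_{(-1)}\cdot y\otimes x_{(0)}$$
satisfies the braid relation. So does its transpose $\sigma$ on $V\otimes V$, where we pair first factor with first and second with second.

Choose a basis $t_1,\dots,t_n$ of $T$, with weights $\mu_a=\pm\beta_a$, where the $\beta_a$ are positive roots of weakly increasing height. Let $\xi_a$ be the dual basis. Since $t_b\in U_\pm$, the coproduct $\Delta t_b$ is $K_{\beta_b}^{-1}\otimes t_b$ plus terms whose second factor is a shorter monomial in the $X_i^\pm$. So $c(t_b\otimes t_a)$ is $q^{-(\mu_a,\beta_b)}t_a\otimes t_b$ plus terms whose second factor has height less than $\operatorname{ht}\beta_b$. Transposing,
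$$\sigma(\xi_a\otimes\xi_b)\in q^{-(\mu_a,\beta_b)}\xi_b\otimes\xi_a+\sum_{\operatorname{ht}\beta_{b'}>\operatorname{ht}\beta_b}\xi_{b'}\otimes V.\tag{4}$$
Thus $\sigma$ is a braiding of the kind required in Lemma 1.

**Lemma 2.** *The image of $TT=\operatorname{span}\{xy:x,y\in T\}$ in $U/(\mathbb C+UL^+)$ has dimension at most $\binom{n+1}2$.*

*Proof.* Grade $U_-$ by the degree in $F_s$. In degree $k$, the quotient $U_-/\sum_{j\ne s}U_-F_j$ agrees with $W(k\omega)$, because the remaining relation $F_s^{k+1}$ has higher degree. By (F1) this part has its classical dimension, which is $\dim\operatorname{Sym}^k\mathfrak u_-$. Taking $k=2$ proves the lemma for $T_-$. Lowest weight modules give it for $T_+$.

Multiplication $U\otimes U\to U$ commutes with the adjoint action, and it sends
$$r=X^+\otimes X^--q^{(\alpha,\alpha)}X^-\otimes X^+\tag{5}$$
to $K_s^{-1}[E_s,F_s]\in L$. Since $X^+\otimes X^-$ generates $T_+\otimes T_-$, we get $T_+T_-\subset T_-T_++L$. For $T_-\oplus T_+$ the dimension is therefore at most $2\binom{M+1}2+M^2=\binom{2M+1}2$. ∎

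## 4. The relations are Hessians

Let $W=W(\omega)$. Choose a highest weight vector $v\in W$ and a lowest weight vector $f\in W^*$ with $f(v)=1$. The vector $p=v\otimes f$ is $L$-invariant. So the coordinates of the function
$$z:U\to W\otimes W^*,\qquad z(u)=up,$$
lie in $B$. We have $X^-p=v'\otimes f$ and $X^+p=v\otimes f'$, for nonzero vectors $v'$ and $f'$ of weights $\omega-\alpha$ and $\alpha-\omega$.

**Lemma 3.** *Let $\Gamma=\operatorname{Hom}_L(T,A)$, with $B$ acting on both sides by multiplication in $A$, and put $dg(x)=x\triangleright g$. For $T=T_-$, $T_+$, $T_-\oplus T_+$, this is $\Gamma_\partial$, $\Gamma_{\bar\partial}$, $\Gamma_d$ respectively. Its fibre is $V$, with $[dg]=g|_T$, and $\Gamma\mathfrak m\subset\mathfrak m\Gamma$.*

*Proof.* For $g\in B$ we have $(l\cdot x)\triangleright g=lx\triangleright g$, so $dg$ is $L$-linear. By (3),
$$x\triangleright(gh)=(x\triangleright g)h+g(x\triangleright h)\qquad(x\in T,\ g\in B,\ h\in A).\tag{6}$$
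So $d$ is a derivation, and it is colinear by coassociativity. By (F2) the fibre is $V$ and $\mathfrak m\Gamma=\{\eta:\varepsilon\circ\eta=0\}$, which contains $\Gamma\mathfrak m$.

Since $\Delta B\subset A\otimes B$, the elements of $T$ on which $B$ vanishes are those with $x\triangleright B=0$. They form a submodule containing neither $X^+$ nor $X^-$, because $X^\pm p\ne0$. As $T_\pm$ are simple and non-isomorphic, this submodule is zero. Hence $g\mapsto[dg]$ is onto $V$, and $B\,dB=\Gamma$ by (F2). The tangent space is $T|_B$, and $T_\pm|_B=LX^\pm|_B$. ∎

Since $\Gamma\mathfrak m\subset\mathfrak m\Gamma$, the fibre of the tensor algebra of $\Gamma$ is the algebra $V^{\otimes}$. Therefore
$$\Lambda=V^\otimes/(J),\qquad J=\Big\{\sum[dg_i]\otimes[dh_i]:\ \sum g_i\,dh_i=0\Big\},$$
and $J$ is the fibre of $N$. For $h\in B$ define $\operatorname{Hess}h\in V\otimes V$ by $(\operatorname{Hess}h)(x\otimes y)=h(xy)$.

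**Lemma 4.** *We have $J=\{\operatorname{Hess}h:\ h\in\mathfrak m,\ [dh]=0\}$. Moreover, for $g,h\in\mathfrak m$,*
$$\operatorname{Hess}(gh)=(1+\sigma)([dg]\otimes[dh]).$$

*Proof.* Take a relation $\sum g_i\,dh_i=0$. We may assume $h_i\in\mathfrak m$. Then $h=\sum g_i(1)h_i$ lies in $\mathfrak m$ and $[dh]=0$. Conversely, every $h\in\mathfrak m$ with $[dh]=0$ arises from such a relation, because $dh\in\mathfrak m\Gamma=\mathfrak m\,d\mathfrak m$.

The relation says that $\sum g_i(y\triangleright h_i)=0$ for all $y\in T$. Apply $x\in T$ using (6), and evaluate at $1$:
$$\sum g_i(x)h_i(y)+h(xy)=0 .$$
So $\sum[dg_i]\otimes[dh_i]=-\operatorname{Hess}h$, which proves the first claim.

For the second, expand $\Delta(xy)$ by (3). Since $g$ and $h$ vanish on $L$, two terms survive:
$$(gh)(xy)=g(x)h(y)+g(x_{(-1)}y)\,h(x_{(0)})=(g\otimes h)\big((1+c)(x\otimes y)\big).\qquad∎$$

**Proof of (a).** Elements of $\mathfrak m$ vanish on $\mathbb C+UL^+$, so Lemmas 2 and 4 give $\dim J\le\binom{n+1}2$. For $g,h\in\mathfrak m$ we have $[d(gh)]=0$, so Lemma 4 gives $J\supset\operatorname{im}(1+\sigma)$. Lemma 1 now gives the monomial bases and $J=\operatorname{im}(1+\sigma)$.

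Write $V_\pm=T_\pm^*$. By (3), $\sigma$ preserves $V_-\otimes V_-$ and $V_+\otimes V_+$, and it exchanges the two mixed summands. Hence
$$J_d=J_\partial\oplus J_{\bar\partial}\oplus J_{\rm mix},\qquad J_{\rm mix}\subset (V_+\otimes V_-)\oplus(V_-\otimes V_+).\tag{7}$$
So $\Lambda_\partial$ and $\Lambda_{\bar\partial}$ map to $\Lambda_d$, and the multiplication map takes a basis to a basis. ∎

**Proof of (b).** By (a), the submodule $J$ has the character of $\operatorname{Sym}^2V$. The simple module $V$ has one-dimensional weight spaces, so $V\otimes V$ is multiplicity free. Its submodules are therefore determined by their characters. ∎

**Proof of (c).** Lemma 3 gives $\Gamma_d=\Gamma_\partial\oplus\Gamma_{\bar\partial}$. By (7) and (F2), $N_d=N_\partial\oplus N_{\bar\partial}\oplus N_{\rm mix}$ with $N_{\rm mix}$ of bidegree $(1,1)$. So $\Omega_d$ is bigraded.

The components $\Omega^{1,0}\to\Omega^{0,2}$ and $\Omega^{0,1}\to\Omega^{2,0}$ of $d$ are colinear, and they are left $B$-linear by the Leibniz rule. They vanish by (F2), because the fibres of source and target have no weight in common. As $\Omega_d$ is generated in degrees $0$ and $1$, the map $d$ has only two components $\partial,\bar\partial$, of bidegrees $(1,0)$ and $(0,1)$.

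Separating bidegrees in the Leibniz rule and in $d^2=0$ shows that these are anticommuting differentials. They are unique because $\partial\,dg=-d\,\partial g$ prescribes $\partial$ on $dB$. ∎

**Proof of (d).** By (a), $\Lambda_d^{2M}$ is one-dimensional of weight $0$, so it is the trivial $L$-module. By (F2), $\Omega_d^{2M}\cong B$, whose coinvariants are the scalars. The lines $\Lambda_\partial^M$ and $\Lambda_{\bar\partial}^M$ have nonzero weight. So there is no nonzero covariant map from $B$ to $\Omega_\partial^M$ or $\Omega^M_{\bar\partial}$. ∎

**Leading terms.** Let $\operatorname{ht}\beta_a\le\operatorname{ht}\beta_b$. By (4),
$$\xi_a\xi_b+q^{-(\mu_a,\beta_b)}\xi_b\xi_a\equiv0$$
in $\Lambda$, modulo monomials involving a root higher than both. These are the associated graded relations in parts (iii) of [HK06, Props. 3.6, 3.7, 3.11].

The 2003 arXiv version prints the height inequality in the unmixed relations the other way round. The direction here can be checked for $\mathfrak{sl}_3$ and $T=T_-$. There the Serre relation reads $t_2t_1=q^{(\beta_1,\beta_2)}t_1t_2$, which is dual to $\xi_1\xi_2+q^{(\beta_1,\beta_2)}\xi_2\xi_1=0$.

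## 5. Generators and relations

Here we use two more published facts. First, the coordinates of $z$ generate $B$ [St, HK04]. Second, finite-dimensional $U$-modules carry the standard braiding [KS, Ch. 8]. On weight vectors it has the form
$$R(m\otimes m')=q^{(\operatorname{wt}m,\operatorname{wt}m')}m'\otimes m+\sum m_i'\otimes m_i,\tag{8}$$
where $m_i'$ has lower weight than $m'$, and $m_i$ has higher weight than $m$.

Put $\kappa=q^{(\omega,\omega)}$ and $\tau=q^{(\alpha,\alpha)}$. On both $W\otimes W$ and $W^*\otimes W^*$, put $P=R-\kappa$ and $Q=R+\kappa\tau^{-1}$. With subscripts denoting tensor positions, define the $U$-linear maps
$$\rho=(R_{W,W^*}^{-1})_{23},\qquad \Theta=\rho^{-1}R_{12}R_{34}^{-1}\rho,\qquad C=\operatorname{ev}\circ R_{W,W^*}.$$
The first two are defined on $(W\otimes W^*)^{\otimes2}$, and the third on $W\otimes W^*$. Note that $Cp=\kappa^{-1}$. In [HK06], $\rho$ is $\acute R_{23}$ and $\Theta$ is $T_{1234}$.

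We regard $z$ as an element of $W\otimes W^*\otimes B$, and products such as $z\,\partial z$ as $(W\otimes W^*)^{\otimes2}$-valued forms. Consider the relations
$$P_{12}\rho\,zz=0,\qquad P_{34}\rho\,zz=0,\qquad \kappa\,Cz=1;\tag{R0}$$
$$\begin{aligned}P_{12}Q_{12}\rho\,z\partial z&=0,& P_{34}\rho\,z\partial z&=0,& C\partial z&=0,\\ P_{34}Q_{34}\rho\,z\bar\partial z&=0,& P_{12}\rho\,z\bar\partial z&=0,& C\bar\partial z&=0;\end{aligned}\tag{R1}$$
$$\partial z\,z=\tau\,\Theta\,z\partial z,\qquad \bar\partial z\,z=\tau^{-1}\Theta\,z\bar\partial z;\tag{R2}$$
$$Q_{12}\rho\,\partial z\partial z=P_{34}\rho\,\partial z\partial z=0,\qquad P_{12}\rho\,\bar\partial z\bar\partial z=Q_{34}\rho\,\bar\partial z\bar\partial z=0;\tag{R3}$$
$$\tau\,\bar\partial z\,\partial z+\Theta^{-1}\partial z\,\bar\partial z-\kappa\,z\,C_{12}\Theta^{-1}\partial z\,\bar\partial z=0.\tag{R4}$$

Let $e$ be $v$ or $f$. A weight vector $m$ of the same module has *depth* $k$ if $(\operatorname{wt}e,\operatorname{wt}m)=(\omega,\omega-k\alpha)$. As in the proof of Lemma 2, the depth $0$ part is $\mathbb Ce$ and the depth $1$ part has dimension $M$. Choose dual weight bases of $W$ and $W^*$ in which the index $0$ labels $v$ and $f$. Let $I_1$ be the set of indices of depth $1$.

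**Proposition 5.** *The algebra $B$ is presented by (R0). The algebras $\Omega_\partial$ and $\Omega_{\bar\partial}$ are presented by (R0) and the respective halves of (R1)–(R3). The algebra $\Omega_d$ is presented by (R0)–(R4). The mixed relations of $\Lambda_d$ are*
$$[\bar\partial z_{0i}][\partial z_{j0}]+\kappa\tau^{-1}\sum_{k,l\in I_1}(R_{W,W^*})^{ij}_{kl}\,[\partial z_{k0}][\bar\partial z_{0l}]=0\qquad(i,j\in I_1).\tag{9}$$

*Proof.* We omit tensor signs between vectors.

**Step 1: (R1) and (R2) hold.** Evaluated at $x\in T$ and then at $u\in U$, the forms $dz$, $z\,dz$ and $dz\,z$ give $uxp$, $u(p\otimes xp)$ and $u(xp\otimes p)$. By equivariance it suffices to check the relations for $u=1$ and $x=X^\pm$.

Put $\kappa'=q^{(\omega,\omega-\alpha)}$, so that $\kappa'^2=\kappa^2\tau^{-1}$. By (8),
$$\begin{aligned}\rho(p\otimes X^-p)&=\kappa'\,vv'ff,&\rho(X^-p\otimes p)&=\kappa\,v'vff,\\ \rho(p\otimes X^+p)&=\kappa\,vvff',&\rho(X^+p\otimes p)&=\kappa'\,vvf'f.\end{aligned}$$
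Also $P(vv)=P(ff)=0$, $R(vv')=\kappa'v'v$ and $R(f'f)=\kappa'ff'$.

On each of the planes $\langle vv',v'v\rangle$ and $\langle ff',f'f\rangle$, the map $R$ has determinant $-\kappa'^2$. It has the eigenvalue $\kappa$, on $F_s(vv)$ and $E_s(ff)$ respectively. So $PQ=0$ on both planes. Together with $CX^\pm p=0$, these formulas give (R1) and (R2).

**Step 2: they present the first order calculi.** Let $\Gamma'$ be the covariant left $B$-module generated by the coordinates of $\partial z$, subject to the first line of (R1). By (R2) it maps onto $\Gamma_\partial$. By (F2), this map is bijective if the fibre of $\Gamma'$ has dimension at most $M$.

Passing to the fibre replaces $z$ by $p$. For a weight vector $w$, the vector $\rho(p\otimes w\varphi)$ is a nonzero multiple of $vwf\varphi$, with a scalar depending only on the weight of $w$. So the dual of the fibre is
$$\ker C\ \cap\ \big(\{w:PQ(vw)=0\}\otimes\{\varphi:P(f\varphi)=0\}\big).\tag{10}$$

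Let $e\in\{v,f\}$, let $m$ have depth $k\geq1$, and put $\gamma=q^{(\omega,\omega-k\alpha)}$. We have $R^{-1}PQ=R+\kappa(\tau^{-1}-1)-\kappa^2\tau^{-1}R^{-1}$. By (8), the components of $P(em)$ and $R^{-1}PQ(em)$ with second factor $e$ are
$$\gamma\,me\qquad\text{and}\qquad\gamma(1-\tau^{k-1})\,me .$$
So $P(em)=0$ forces depth $0$, and $PQ(em)=0$ forces depth at most $1$.

The tensor product in (10) thus has dimension at most $M+1$. It contains $p\notin\ker C$, so (10) has dimension at most $M$. The same argument applies to $\bar\partial$, with $P$ and $PQ$ exchanged. Hence (R1) presents each of $\Gamma_\partial,\Gamma_{\bar\partial}$ as a left module, and (R1) with (R2) presents it as a bimodule.

**Step 3: the unmixed relations.** The bimodule $N$ is generated by the derivatives of any set of defining bimodule relations of $\Gamma$. For $\partial$ these derivatives give
$$P_{12}Q_{12}\rho\,\partial z\partial z=0,\qquad P_{34}\rho\,\partial z\partial z=0,\qquad(1+\tau R_{12}R_{34}^{-1})\rho\,\partial z\partial z=0 .$$
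Given the second, the third is equivalent to $Q_{12}\rho\,\partial z\partial z=0$, which implies the first. This is the first half of (R3). For $\bar\partial$, substitute $R_{12}=\kappa$ in $1+\tau^{-1}R_{12}R_{34}^{-1}$ to get $R_{34}^{-1}Q_{34}$, and argue in the same way.

**Step 4: the mixed relations.** Put $Y=(T_+\otimes T_-)\oplus(T_-\otimes T_+)$. By (a), the annihilator $J_{\rm mix}^\perp\subset Y$ has dimension $M^2$. By Lemma 4 it contains the element $r$ of (5). Since $L\cdot r$ projects onto $T_+\otimes T_-$, we have $J_{\rm mix}^\perp=L\cdot r$. Counting dimensions gives the following criterion:

> If an $L$-linear map $\phi$ on $Y$ kills $r$ and is injective on $T_+\otimes T_-$, then its coordinates span $J_{\rm mix}$.

Read the left side of (R4) in $\Gamma_d\otimes_B\Gamma_d$. Its class in the fibre is the $L$-linear map given, for $x\in T_+$ and $y\in T_-$, by
$$\phi(x\otimes y)=\tau\,xp\otimes yp,\qquad \phi(y\otimes x)=(1-\kappa\,p\otimes C_{12})\,\Theta^{-1}(yp\otimes xp).$$
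It is injective on $T_+\otimes T_-$, because $x\mapsto xp$ is injective on the simple modules $T_\pm$.

Write $*$ for scalars whose values do not matter. Since $(\omega-\alpha,\omega-\alpha)=(\omega,\omega)$, formula (8) gives $R(v'f')=\kappa^{-1}f'v'+*fv$. Hence
$$\Theta^{-1}(v'fvf')=\rho^{-1}(\kappa\,vv'f'f+*\,vv'ff')\ \in\ vf'v'f+p\otimes W\otimes W^* .$$
The operator $1-\kappa\,p\otimes C_{12}$ fixes the first term and kills the second. So $\phi(r)=0$, and the criterion applies. The coordinates of (R4) span a subcomodule, so by (F2) they generate $N_{\rm mix}$.

The criterion also gives (9). Deleting one factor $v$ and one factor $f$ is $L$-linear, and so is projection to depth $1$. Thus the left side of (9) defines an $L$-linear map on $Y$, injective on $T_+\otimes T_-$. Its value at $r$ is the depth $(1,1)$ component of $f'v'-\kappa R(v'f')$, which is zero.

**Step 5: the relations of $B$.** This step involves no calculus, and we follow the idea of [HK06, §3.1]. The relations (R0) hold because $\rho(p\otimes p)=\kappa\,vvff$ and $Cp=\kappa^{-1}$. In the algebra $\tilde B$ that they define, every element is a combination of monomials of a single degree $k$, since $\kappa Cz=1$.

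Use inverse braidings to reorder the product $z\cdots z$ of $k$ factors into an element of $W^{\otimes k}\otimes W^{*\otimes k}\otimes\tilde B$. By naturality of the braiding, the result is killed by every $P_{i,i+1}$ in either block.

The common kernel of these operators in $W^{\otimes k}$ is $W(k\omega)$, by the usual Casimir argument. Indeed, the full twist acts on that kernel by $\kappa^{k(k-1)}$. On a summand $W(\mu)$ it acts by $q^{(\mu,\mu+2\delta)-k(\omega,\omega+2\delta)}$, where $\delta$ is the half sum of the positive roots. These scalars agree only for $\mu=k\omega$. The same holds for $W^*$.

So the monomials of degree $k$ are spanned by the coordinates of an element of $W(k\omega)\otimes W(k\omega)^*\otimes\tilde B$. In $B$ these become, up to a common nonzero scalar, the coordinates of $u\mapsto u(v^{\otimes k}\otimes f^{\otimes k})$. They are linearly independent, because this vector is cyclic by (F1). Hence $\tilde B\to B$ is injective. ∎

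This proves (e) and completes the proof of the theorem.
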